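\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\paragraph}[1]{\medskip\noindent{\it #1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\vv}{\dot{\sf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Avalanche shape and exponents at two-loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pinned elastic interface advances by avalanches. Their shape, the mean velocity at time $t=xT$ in avalanches of duration $T$, was obtained by Dobrinevski, Le Doussal and Wiese to first order in $\epsilon=4-d$. Here we go to second order. We derive a closed two-loop equation for the generating functional of the total velocity, and show that the renormalizations of depinning make it finite. This establishes the scaling relations for the exponents $\tau$, $\alpha$ and $\gamma$ at ${\cal O}(\epsilon^2)$, and gives the two-loop shape as convergent integrals. We evaluate them at both ends of the avalanche. The shape starts as $2At^{\gamma-1}[1-c_+x+\frac{\epsilon^2}{54}x\ln x]$, with $c_+=1-\epsilon/3+0.46\,\epsilon^2$. It ends as $(T-t)^{\gamma-1}[1-c_-(1-x)]$, with $c_-=\alpha/\gamma+0.0002\,\epsilon^2$. In the time-reversal asymmetry $(c_+-c_-)/2=-5\epsilon/36+0.24\,\epsilon^2$, the two-loop term opposes the one-loop term, as needed for the change of sign reported in simulations. We also find a two-loop term in the shape at fixed size which has no one-loop counterpart.
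\end{abstract}

\paragraph{Introduction:}
Domain walls in magnets, crack fronts and contact lines can all be described as elastic interfaces in a random medium. Under slow driving they move in bursts, or avalanches, whose sizes $S$ and durations $T$ have densities $\rho(S)\sim S^{-\tau}$ and $\rho(T)\sim T^{-\alpha}$, with $S\sim T^\gamma$; see \cite{WieseReview} for a review. A finer test of universality is the shape $\langle\vv(t)\rangle_T$, where $\vv$ is the velocity integrated over the interface. In mean-field theory, i.e.\ the ABBM model \cite{ABBM} and the Brownian force model (BFM) \cite{LW}, the shape of short avalanches is the parabola $2Tx(1-x)$ \cite{Papanikolaou,LW}. Simulations below the upper critical dimension $d_{\rm c}$ find a small asymmetry \cite{Laurson}, which can be parametrized as $[x(1-x)]^{\gamma-1}\rme^{{\cal A}(1/2-x)}$.

Dobrinevski, Le Doussal and Wiese \cite{DLW,Thesis} computed the shape to one loop with the functional renormalization group (FRG), and found ${\cal A}\approx-0.336\,(1-d/d_{\rm c})$. This sign agrees with simulations in $d=2,3$ but not in $d=1$, and they pointed to higher loops as the possible cause. They also gave relations for the avalanche exponents, extending \cite{NF,ZCDS}, on the assumption that no new renormalization arises beyond one loop. Later work compared these predictions with Barkhausen noise \cite{Durin}, and treated the spatial shape \cite{TL} and the correlations between avalanches \cite{LT}, again at one loop. Asymmetric shapes have also been obtained in other models \cite{GD,BP}. The depinning exponents are known to two loops \cite{LWC}, and the roughness to three \cite{SW}. To our knowledge, however, no avalanche shape or distribution has been calculated beyond one loop.

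In this Letter we construct the two-loop theory, first for an arbitrary source and then for the shape. The method is renormalized perturbation theory, as in \cite{DLW,LWC}. From \cite{LWC} we take the existence of the depinning fixed point, with roughness $\zeta=\frac\epsilon3(1+0.14331\,\epsilon)$. The two-loop shape is obtained for all $x$ as an integral formula, and is evaluated to two orders at each end. We have not evaluated it at intermediate $x$. Elasticity is short-ranged (SR) unless long-ranged (LR) elasticity is mentioned.

\paragraph{Avalanche densities and the force landscape:}
The interface obeys $\eta\partial_tu=(\nabla^2-m^2)u+f_t+F(u,\bx)$. The force $F$ is Gaussian with correlator $\delta^d(\bx-\bx')\Delta(u-u')$, where
\begin{equation}
\Delta(u)=\Delta(0)-\sigma|u|-\frac{g_0}2u^2-\frac{h_0}{6\sigma}|u|^3+\dots
\end{equation}
We set $\eta=\sigma=1$. The interface has been driven forward and rests at $u_0(\bx)$, so that all later motion is forward \cite{Middleton}. We apply a small uniform force step $f$ and define $U$ by
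\begin{equation}
1-\overline{\rme^{-\int_tJ\vv}}=fL^d\,U+{\cal O}(f^2).
\end{equation}
We label instants by a time $y$ which runs backwards. Then $U(y)$, for a step at $y$, depends on the source $J(y')$ at $y'<y$. Densities are taken per unit force and volume. For a constant source $J=s$ one has $U=\int\rmd S\,\rho(S)(1-\rme^{-sS})$.

The velocity $\dot u$ only feels the slope $F'(u_0(\bx)+u,\bx)$ at $u>0$. This slope is a white noise, as in the BFM, plus a continuous part $\xi(u,\bx)$. With a response field $\tilde u$, the weight of a trajectory is \cite{LW}
\begin{equation}\label{action}
\exp\int_{\bx t}\Big[-\tilde u(\partial_t-\nabla^2+m^2)\dot u+\tilde u^2\dot u+\xi\,\tilde u\dot u\Big],
\end{equation}
averaged over $\xi$. At the fixed point, $\Delta$ and the local displacement $u\sim\sigma$ are both ${\cal O}(\epsilon)$. In a cumulant of $\xi$, a term with $p$ factors $\Delta$ and $k$ powers of $u$ is therefore ${\cal O}(\epsilon^{p+k})$. With $G=(-\nabla^2+m^2)^{-1}$, the only cumulants up to ${\cal O}(\epsilon^2)$ are
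\begin{align}
\overline{\xi(u,\bx)}&=-(g_0+h_0u)\,G(0)+\text{const},\label{mean}\\
\overline{\xi(u,\bx)\xi(u',\bx')}^{\,\rm c}&=(g_0+h_0|u-u'|)\,\delta^d(\bx-\bx')-g_0^2\,G(\bx-\bx')^2 .\label{cov}
\end{align}

The terms with $G$ arise because $u_0$ depends on $F$. To derive them, insert $u_0=GF+G(F'GF)+\dots$, where the forces on the right were met in the past. Contracting a force at $u_0+u$ with a past force gives a derivative of $\Delta$ at $u>0$, where $\Delta$ is smooth, and the integrals over past times give the static $G$. Contracting two forces ahead of the interface gives $\Delta(u-u')$ whatever $u_0$ is. This contraction is thus uncorrected, and a third cumulant needs three factors $\Delta$.

The mean of $F(u_0+u)$ is then $\Delta'(u)G(0)+{\cal O}(\Delta^2)$. At order $\Delta^2$, the covariance receives $G^2\Delta'(u)\Delta'(u')$ when both forces are expanded to first order. It receives minus this amount when one of the two is expanded to second order, the terms $\Delta''(u)\Delta(u')G(0)G$ cancelling. The sum is $-G^2\Delta'(u)\Delta'(u')$, and differentiation gives \eqref{mean} and \eqref{cov}. The ${\cal O}(\epsilon^2)$ constant in \eqref{mean} is fixed by the tilt symmetry, which imposes $\int\rmd S\,S\rho(S)=m^{-2}$. For $h_0=0$, the terms with $G$ are those of a weight $\det(-\nabla^2+m^2-\xi)$, consistent with the mapping of \cite{WF} to the $O(-2)$ model.

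\paragraph{Field theory at two loops:}
Let $\mu=\epsilon/2$. We absorb constants in $g_0$ and $h_0$ so that $\int_k\rme^{-pk^2}=p^{\mu-2}/\Gamma(1+\mu)$. Let $k_1+k_2+k_3=0$ and $E_i=k_i^2+m^2$. One, two or three lines propagate in the background $U$ with the retarded operators
\begin{align}
R_i&=(\partial_y+E_i+2U)^{-1},\qquad R_{ij}=(\partial_y+E_i+E_j+4U)^{-1},\nn\\
R_{123}&=(\partial_y+E_1+E_2+E_3+6U)^{-1},
\end{align}
which act on everything to their right. Define the functions of $y$
\begin{align}
&a_i=R_iU,\qquad M_i=1-2a_i=E_iR_i1,\qquad \phi_i=a_i-a_i^2,\nn\\
&b=R_3(a_1+a_2-2a_1a_2),\qquad Q=R_{12}(a_1+a_2).
\end{align}
Our first result is that for any source, and up to the term $\propto U$ fixed by the tilt symmetry,
\begin{align}
&(\partial_y+m^2)U+U^2=J+\Sigma,\qquad \Sigma=g_0\int_{k_1}\phi_1+\int_{k_1k_2}\big(g_0^2X+h_0Y\big),\label{master}\\
&X=M_1R_1\Big(M_2b-\frac{a_1}{E_3}\Big)-\frac{b^2}2-\frac{\phi_1}{E_2E_3},\label{X}\\
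&Y=R_3Q-2R_{33}UR_3Q-2(R_{11}+R_{22}+R_{33})R_{123}UQ+2R_{11}\Big(Q-\frac{a_1}{E_2}\Big).\label{Y}
\end{align}

For $X$, take $\xi$ independent of $u$, as was done at one loop in \cite{LW,Thesis}. Then \eqref{action} is linear in $\dot u$, and ${\cal U}=-\tilde u$ obeys $(\partial_y-\nabla^2+m^2-\xi){\cal U}+{\cal U}^2=J$. Write ${\cal U}=U+\psi$ with $\overline\psi=0$. For centered $\xi$ one has $\Sigma=\overline{\xi\psi}-\overline{\psi^2}$. The first three orders of $\psi$ are
\[
\psi_1=R\,\xi U,\qquad\psi_2=R(\xi\psi_1-\psi_1^2-\text{mean}),\qquad\psi_3=R(\xi-2\psi_1)\psi_2 .
\]
The kernels of $\psi_1$ and $\psi_2$ are $a$ and $b/2$. Wick's theorem gives $\phi_1$ for $\overline{\xi\psi_1-\psi_1^2}$, then $M_1R_1M_2b$ for $\overline{(\xi-2\psi_1)\psi_3}$, and $b^2/2$ for $\overline{\psi_2^2}$. The other two terms of \eqref{X} are the changes of the one-loop term under $m^2\to m^2+g_0G(0)$, from \eqref{mean}, and under the last term of \eqref{cov}.

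For $Y$, the $h_0$-term of \eqref{cov} is the vertex $h_0\int_{t'<t''<t}(\tilde u\dot u)_{t'}\dot u_{t''}(\tilde u\dot u)_t$, which we read in order of increasing $y$. It emits a first line with weight $-U$, since absorbing a line there would close an acausal loop. It emits a second line with weight $1$. The symmetrized amplitude of these two lines is $-Q/2$. The third line is emitted either with weight $-U$, or while a line is absorbed. Two lines merge with weight $2$, and a diagram which ends in a single line contributes minus its value to $\Sigma$.

There are four such diagrams, listed in the order of \eqref{Y}. (i) Lines 1 and 2 merge and are absorbed. (ii) They merge, and the result merges with line 3, emitted afterwards. (iii) Line 3 is emitted before any merger, and two mergers follow. (iv) Line 1 or 2 is absorbed, and the other merges with line 3. Finally, the term $a_1/E_2$ comes from $-h_0uG(0)$ in \eqref{mean}.

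\paragraph{Renormalization and exponent relations:}
Keep $k_i$ fixed and let the other two momenta grow, with energy $E$. Expand the operators $R$ in $1/E$, and use $(\partial_y+E_i+2U)a_i=U$ and $2R_{ii}Ua_i=a_i^2$. The terms of order $1/E$ cancel. Up to terms $\propto U$, one finds $X\simeq X_i(k_i)/E^2$ and $Y\simeq Y_i(k_i)/E^2$, where
\begin{align}
X_1&=MR(U-\partial_ya-6Ua)-\phi-\tfrac12a^2,& X_2&=a-\tfrac52a^2,& X_3&=2\phi,\nn\\
Y_1&=a-\tfrac52a^2,& Y_2&=2a-\tfrac12a^2,& Y_3&=\phi .
\end{align}
The sums are $\sum_iX_i=3\phi-3a^2-MR(\partial_y+6U)a$ and $\sum_iY_i=4\phi$.

For general $\eta$ and $\sigma$, the one-loop term is $g_0\int_k(a-\sigma a^2)$ with $a=(\eta\partial_y+E+2\sigma U)^{-1}U$. Let $I=\int_kE^{-2}=m^{-2\mu}/\mu$. The two sums, multiplied by $g_0^2I$ and $h_0I$, add up to the variation of this term under $\delta\eta=g_0I$, $\delta\sigma=3g_0I$ and $\delta g_0=(3g_0^2+4h_0)I$. Hence all subdivergences are absorbed in these three parameters, for every function $U(y)$.

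By power counting, the overall divergences are proportional to $U$, $\partial_yU$ and $U^2$. Let ${\cal T}$ extract these three terms from the expansion of a functional in $U$ and its derivatives. Moving ${\cal T}\Sigma$ to the left of \eqref{master} gives $\eta_m\partial_yU+m^2U+\sigma_mU^2$, with
\begin{align}
\sigma_m&=1+3g_0I+g_0^2(3I^2+12I_A)+h_0(2I^2+8I_A),\nn\\
\eta_m&=1+g_0I+g_0^2(I^2+2I_A)+h_0\big(\tfrac12I^2+3I_A-I_\eta\big).\label{Zs}
\end{align}
The integrals $I_A=\int_{k_1k_2}(E_1^2E_2E_3)^{-1}$ and $I_\eta=\int_{k_1k_2}[E_1E_2E_3(E_1+E_2)]^{-1}$ are given in the Appendix. As in \cite{DLW}, we use the measurable units $S_m=\sigma_m/m^4=\langle S^2\rangle/2\langle S\rangle$ and $\tau_m=\eta_m/m^2$. We also set $g=m^{-2\mu}[g_0+(3g_0^2+4h_0)I]$ and $h=m^{-4\mu}h_0$. Then, with $E_i=k_i^2+1$ and $E_4\equiv E_1$,
\begin{align}
&(\partial_y+1)U+U^2=J+\Sigma_1+\Sigma_2,\qquad\Sigma_1=g\int_{k}(1-{\cal T})\phi,\nn\\
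&\Sigma_2=\int_{k_1k_2}(1-{\cal T})\Big[g^2X+hY-\sum_{i=1}^3\frac{g^2X_i(k_i)+hY_i(k_i)}{E_{i+1}^2}\Big].\label{ren}
\end{align}
Every divergent region has been subtracted, so these integrals converge in $d=4$.

Let $\ell=\ln2$ and $D=-m^2\partial_{m^2}$. The poles $I_A-I^2/2\simeq1/2\mu$ and $I_\eta\simeq\ell/\mu$ give
\begin{equation}\label{flow}
D\ln\sigma_m=3g+12g^2+8h,\qquad D\ln\eta_m=g+2g^2+(3-2\ell)h,\qquad Dg=\mu g+3g^2+4h .
\end{equation}
At the fixed point $S_m\sim m^{-d-\zeta}$ and $\tau_m\sim m^{-z}$, so these three expressions equal $(\zeta-\epsilon)/2$, $(z-2)/2$ and $0$. Therefore
\begin{equation}\label{fp}
g=-\frac\epsilon9-0.05377\,\epsilon^2,\qquad h=\frac{\epsilon^2}{216},\qquad z=2-\frac{2\epsilon}9-0.04321\,\epsilon^2 .
\end{equation}
This is the value of $z$ found in \cite{LWC} from different diagrams. As a second check, the nonlinear part of the FRG equation of \cite{LWC} is
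\[
-\tfrac12\big[(\Delta-\Delta(0))^2\big]''+\tfrac12\big[(\Delta-\Delta(0))\Delta'^2\big]''+\tfrac12\Delta'(0^+)^2\Delta'' .
\]
With $\Delta''(0^+)=-2g$ and $\Delta'(0^+)\Delta'''(0^+)=4h$, its term linear in $u$ reproduces the first equation of \eqref{flow}. This includes the anomalous contribution which distinguishes depinning from equilibrium.

The avalanche exponents now follow. For a constant $U>0$, or a source which starts at finite $y$, the operators $R$ stay finite at $E=0$. The explicit factors $1/E$ in \eqref{X} and \eqref{Y} are integrable at small momenta. Hence \eqref{master}, and with it $U$, has a limit $m\to0$. By \eqref{ren}, on the other hand, $U$ equals $m^2/\sigma_m\sim m^{d+\zeta-2}$ times a function of $y/\tau_m$ and $JS_m$. Both statements hold only if
\begin{equation}\label{exps}
\tau=2-\frac2{d+\zeta},\qquad\alpha=1+\frac{d-2+\zeta}z,\qquad\gamma=\frac{d+\zeta}z=2-\frac\epsilon9+0.0547\,\epsilon^2 .
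\end{equation}
These are the relations of \cite{NF,ZCDS,DLW}, now derived at ${\cal O}(\epsilon^2)$. The possibility that the first one fails beyond one loop had been raised in \cite{LWstatic}.

\paragraph{The shape at fixed duration:}
For $J=\infty\cdot\delta(y)$, $U(T)$ is the density of avalanches which last longer than $T$. The response ${\cal R}(y,y')=\delta U(y)/\delta J(y')$ is the mean velocity at $y'$ due to the avalanches which have ended by $y=0$. Thus
\begin{equation}\label{shape}
\langle\vv(t)\rangle_T=-\frac{\partial_T{\cal R}(T,T-t)}{\partial_TU(T)} .
\end{equation}
To compute it, add $s\,\delta(y-y')$ to the source. The mean-field solution is $U_0=1/(\rme^y-1)$ for $y<y'$. It jumps by $s$ at $y'$, after which $1+1/U_0\propto\rme^y$. With $R_0=(\partial_y+1+2U_0)^{-1}$, iteration of \eqref{ren} gives
\begin{equation}\label{iter}
U=U_0+U_1+R_0\Big(\Sigma_2[U_0]+\frac{\delta\Sigma_1}{\delta U}[U_0]\cdot U_1-U_1^2\Big),\qquad U_1=R_0\Sigma_1[U_0],
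\end{equation}
and ${\cal R}=\partial_sU|_{s=0}$. Here time integrals are done before momentum integrals, and $\Sigma_1$ is kept in $d=4-\epsilon$. Equations \eqref{ren}, \eqref{fp}, \eqref{shape} and \eqref{iter} give the shape to ${\cal O}(\epsilon^2)$ for all $t$ and $T$.

Our main explicit result is for the scaling regime $T\ll\tau_m$. Up to relative corrections of second order in $x$ or $1-x$, times logarithms,
\begin{align}
\langle\vv(t)\rangle_T&=2A\,t^{\gamma-1}\big[1-c_+x+4h\,x\ln x\big],&&x\to0,\label{start}\\
\langle\vv(t)\rangle_T&\propto(T-t)^{\gamma-1}\big[1-c_-(1-x)\big],&&x\to1.\label{end}
\end{align}
The coefficients are
\begin{align}
A\,\Gamma(\gamma)&=1+\Big(6-\lambda-\frac{\pi^2}2\Big)g^2+\Big(4\lambda-2+\ell+4\ell\ln6-\frac{\pi^2}4-5\Lambda\Big)h,\label{A}\\
c_+&=\frac\alpha\gamma\Big[1+\Big(\frac52+\epsilon\Big)g+\Big(\frac{35}2+24\lambda\Big)g^2+Ch\Big],\label{cp}\\
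c_-&=\frac\alpha\gamma+\frac h2(2\ell-1)(3-4\ell),\label{cm}\\
C&=\frac{92}3-\frac{7\ell}6+12\ell^2-\frac{\pi^2}{12}-6\Lambda+2Z\approx31.5 .\nn
\end{align}
Here $\lambda=\frac2{\sqrt3}{\rm Cl}_2(\frac\pi3)=1.17195$ and $\Lambda=\int_1^3\frac{\ln v}{1+v}\rmd v=0.40609$, while $Z\approx-0.42$ is the integral \eqref{Z}. Inserting \eqref{fp} and \eqref{exps},
\begin{equation}\label{numbers}
A=1+0.0470\,\epsilon-0.0095\,\epsilon^2,\qquad c_+=1-\frac\epsilon3+0.46\,\epsilon^2,\qquad c_-=1-\frac\epsilon{18}-0.020\,\epsilon^2 .
\end{equation}
All three ${\cal O}(\epsilon)$ terms agree with the expansion of the one-loop formula of \cite{DLW}. The term $x\ln x$ first appears at two loops.

A time-reversal symmetric shape has $c_+=c_-$, and the form quoted in the Introduction has $c_\pm=\gamma-1\pm{\cal A}$. We find
\begin{equation}\label{asym}
\frac{c_+-c_-}2=-\frac{5\epsilon}{36}+0.24\,\epsilon^2 .
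\end{equation}
The two-loop term has the sign of a skew towards the beginning, and so does the term $x\ln x$. The extrapolation in table \ref{tab1} changes sign between $d=2$ and $d=1$, as the simulations do. This comparison is only indicative: the series is short, and the simulations fit the whole profile rather than its ends.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & SR, $d=3$ & SR, $d=2$ & SR, $d=1$ & LR, $d=1$\\
\hline\hline
$c_+$ & $0.86$ & $0.82$ & $0.81$ & \\
$c_-$ & $0.93$ & $0.84$ & $0.75$ & $0.84$\\
$(c_+-c_-)/2$ & $-0.03$ & $-0.01$ & $+0.03$ & \\
\hline
${\cal A}$, one loop \cite{DLW} & $-0.08$ & $-0.17$ & $-0.25$ & $-0.17$\\
${\cal A}$, simulations quoted in \cite{DLW} & $<0$ & $-0.065\pm0.01$ & $0.08\pm0.02$ & $0.02\pm0.02$\\
\hline
\end{tabular}
\caption{Extrapolations. For $c_+$ we use the $[1/1]$ Pad\'e approximant of \eqref{numbers}. For $c_-$ we use \eqref{cm} with the values of $\zeta$ and $z$ listed in \cite{DLW}. The term $x\ln x$ is not included.}
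\label{tab1}
\end{table}

\paragraph{The end of the avalanche:}
We derive \eqref{end} and \eqref{cm}. The argument is a temporal analogue of the distant-wall argument for critical films \cite{Cardy}. At $m=0$ the solution is $U\propto y^{1-\alpha}$. By scaling, the linearized equation maps $\delta U=y^{n-\alpha}$ to $\delta J=K(n)\,y^{n-\gamma-1}$, so that
\[
\frac1{K(n)}=\int_0^1\rmd y'\,y'^{\,n-\gamma-1}{\cal R}(1,y') .
\]
In mean field $K(n)=n$. Since $\partial_yU$ solves the linearized equation without source, $K(0)=0$ at every order. This gives ${\cal R}\propto y'^{\gamma}$ at small $y'$.

Suppose that $\delta\Sigma(1)/\delta U(y')\simeq B\,y'^2$ for $y'\to0$. Then $K$ contains $-B/(n+1)$, and ${\cal R}\propto y^{-\alpha}y'^{\gamma}(1+By'/y+\dots)$. Applying $\partial_T=\partial_y+\partial_{y'}$ gives \eqref{end} with $c_-=\alpha/\gamma-\frac32B$.

We compute $B$ on the background $U=1/y$. A line running from $y'$ to $1$ costs a factor $y'^2$ and must be soft, $E={\cal O}(1)$. If all momenta are soft, the insertion of $\delta U$ costs at least one more factor $y'$, because $M$, $b$ and $Q$ vanish at $y=0$. Thus $B=0$ at one loop. At two loops, $B$ comes from a single soft line fed by a loop with $E\sim1/y'$.

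In $X$ this happens in two ways. If $k_1$ is soft, then $a_1=\frac12$ and $b=M_3/2E$ at small $y$. The line is fed by $(M^2-1)/2E$ and ends on the factor $M_1$. If $k_3$ is soft, the line is fed by $(1-M^2)/2$ and ends on $M_3/E$. These two contributions cancel.

In $Y$, the soft line $k_3$ is fed by $\int_{k_1}Q$, in the first two terms of \eqref{Y}. It ends on $M_3$, since $R_{33}UN=a_3N$ for any freely propagating $N$. Hence $B=hB'\int_kM(1)\rme^{-E}=hB'(2\ell-1)$. The residue $B'$ is the value of $\int_{k_1}(\delta Q-2\,\delta U R_3Q)$ at $y=1$ and $k_3=0$, for $\delta U=y^{-3}$. For this perturbation
\[
\delta a=\frac{a-\frac12\rme^{-Ey}}{y^2},\qquad\delta Q(1)=2Q(1)-\int_0^1\rmd y\,y^2\rme^{-2E(1-y)}\big(2a+\rme^{-Ey}\big).
\]
At $y=1$ one also has $\int_{k_1}Q=1/\mu+{\cal O}(1)$ and $\int_{k_1}R_3Q=\int_{k_1}Q/(2+\mu)$. The poles cancel and leave
\begin{equation}
B'=\frac12-\int_0^1\rmd y\Big[\frac{y^2}{(2-y)^2}+y(1+y)-2(1-y^2)\ln\frac{2-y}{2-2y}\Big]=\frac{4\ell}3-1,
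\end{equation}
which gives \eqref{cm}. The elasticity entered $B$ only through the one-loop measure $E\,\rmd E$, and the cancellation of subdivergences does not depend on it either. So \eqref{cm} also holds for LR elasticity, with $h=(2-d)^2/54$ and $\alpha=1+(d-1+\zeta)/z$.

\paragraph{The beginning of the avalanche:}
We derive \eqref{start}, \eqref{A} and \eqref{cp} from \eqref{master} at $m=0$. Let $\kappa=2U$ and $\kappa'=\partial_y\kappa$, so that $\kappa^2=4\Sigma-2\kappa'$. For $\delta U=\rme^{\omega y}$ write $\delta\Sigma=\Sigma'\rme^{\omega y}$. Small $t$ corresponds to large $\omega$, and we expand by regions \cite{BS}: each loop is either hard, $E\sim\omega$, or soft, $E\sim\kappa$.

If all loops are soft, the leading term comes from inserting $\delta U$ in the last propagators of each diagram. Up to scaleless integrals, it is $\Sigma'=-4\Sigma/\omega$. At one loop $\delta\phi=MRM\delta U$, and $M=1-\kappa/E+(\kappa'+\kappa^2)/E^2$ in the hard region. With $j=1/[\mu(1-\mu)]$, this region contributes to $\Sigma'$
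\begin{equation}\label{hard1}
g_0\omega^{-\mu}\Big[-j\omega-\Big(\frac1\mu+2j\Big)\kappa+\Big(\frac12+\mu j-2j\Big)\frac{\kappa'}\omega+\Big(\frac12+2\mu j-3j\Big)\frac{\kappa^2}\omega\Big].
\end{equation}
The regions with one hard and one soft loop contribute (see the Appendix)
\begin{equation}\label{mixed}
-\omega^{-1-\mu}\Big[(8j+2)\,g_0\Sigma+4\mu j(1+2^\mu)\,h_0\int_ka\Big],
\end{equation}
where $\int_ka=-j\,y^{\mu-2}/\Gamma(1+\mu)$. After eliminating $\kappa^2$, we write the tree and purely hard parts of $\omega+\kappa-\Sigma'$ as $\omega W_0+\kappa W_1+2\kappa'W_2/\omega$, plus a term $\propto g_0\Sigma$ from \eqref{hard1}. The $W_n$ are calculated in the Appendix and listed in table \ref{tab2}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.6}
\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
 & $g_0\omega^{-\mu}$ & $g_0^2\omega^{-2\mu}$ & $h_0\omega^{-2\mu}$\\
\hline\hline
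$W_0-1$ & $j$ & $\frac2{\mu^2}+\frac4\mu+8-3\lambda-\frac{\pi^2}6$ & $\frac2{\mu^2}+\frac{11-2\ell}{2\mu}+12-3\ell-\frac32\ell^2$\\
$W_1-1$ & $\frac1\mu+2j$ & $\frac9{\mu^2}+\frac{15}\mu+31-15\lambda-\frac{5\pi^2}6$ & $\frac6{\mu^2}+\frac{12}\mu+23-3\ell+3\ell^2-\frac{\pi^2}4-3\Lambda$\\
$W_2$ & $\frac14+\frac32\mu j-2j$ & $-\frac{11}{\mu^2}-\frac{21}{2\mu}-\frac{35}2+24\lambda+\frac{2\pi^2}3$ & $-\frac4{\mu^2}-\frac{11+2\ell}{2\mu}-\frac{19}6-\frac{7\ell}{12}+\frac32\ell^2+\frac{5\pi^2}{24}+Z$\\
\hline
\end{tabular}
\caption{Coefficients of the hard terms. The two-loop entries are given up to ${\cal O}(\mu)$.}
\label{tab2}
\end{table}

The transform $\hat{\cal R}=\int_0^\infty\rmd t\,\rme^{-\omega t}{\cal R}(y,y-t)$ solves $(\omega+\kappa-\Sigma')\hat{\cal R}+\partial_\omega(\omega W_0)\,\partial_y\hat{\cal R}=1$ to the order needed. In its expansion the terms $\propto\Sigma$ cancel. Indeed, the soft and hard regions give $(8j+2)g_0\omega^{-3-\mu}\Sigma$, and \eqref{mixed} gives the opposite. At $y=T$ there remains
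\begin{align}
\hat{\cal R}&=\frac1{\omega W_0}-\frac{W_1}{\omega^2W_0^2}\Big(\kappa+\chi\frac{\kappa'}\omega\Big)+\dots,\label{Rhat}\\
\chi&=\frac{2W_1}{W_0}+\frac{2W_2}{W_1}-1-\omega\partial_\omega\ln W_0+\frac{2\mu j^2(1+2^\mu)}{\Gamma(1+\mu)}\,h_0\Big(\frac T\omega\Big)^{\mu}.\nn
\end{align}
We pass to the units $S_m$ and $\tau_m$ by setting $g_0=g-(3g^2+4h)/\mu$ and $\omega\to\omega/\eta_m$, with \eqref{Zs} taken at $m=1$. All double and simple poles cancel, including those proportional to $\ell$, which checks the pole terms of table \ref{tab2}. At the fixed point one obtains
\begin{align}
&\frac{\eta_m^2W_1}{\sigma_mW_0^2}=A\,\Gamma(\gamma)\,\omega^{2-\gamma},\nn\\
&\chi=1+\Big(\frac52+2\mu\Big)g+\Big(\frac{35}2+24\lambda\Big)g^2+h\big[C-4+4\gamma_{\rm E}+4\ln(\omega T)\big],
\end{align}
with $A$ given by \eqref{A}. Now invert the Laplace transform, using $\omega^{-3}\ln\omega\to\frac12t^2(\frac32-\gamma_{\rm E}-\ln t)$, and insert the result in \eqref{shape} with $\kappa''/\kappa'=-\alpha/T$. This gives \eqref{start} and \eqref{cp}.

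\paragraph{The shape at fixed size:}
For a constant source $J=s$, the response is ${\cal R}=\int\rmd S\,\rho(S)\rme^{-sS}\langle\vv(t)\rangle_S$. The same expansion applies, now with $\kappa'=0$ and $\kappa^2-4\Sigma=4s$. The term $\propto\kappa$ in \eqref{Rhat} gives $2At^{\gamma-1}$, with the amplitude \eqref{A}.

At order $\omega^{-3}$, all terms but one are linear in $s$, and do not contribute for $S>0$. The exception is $-8h\,\omega^{-3}\int_ka$ from \eqref{mixed}, where $\int_ka=-\frac12j\kappa^{2-\mu}$ contains $s\ln s$. The inverse Laplace transform of $s\ln s$ is $S^{-2}$. Dividing by $\rho(S)=S^{-3/2}/2\sqrt\pi$, we find for $t^\gamma\ll S\ll1$
\begin{equation}
\langle\vv(t)\rangle_S=2A\,t^{\gamma-1}\Big[1-\frac{\sqrt\pi}{54}\,\epsilon^2\,\frac t{S^{1/\gamma}}+\dots\Big].
\end{equation}
The linear term in the bracket is absent both in mean field and at one loop \cite{DLW}.

\medskip
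In conclusion, Eq.~\eqref{ren} determines all statistics of the total velocity in an avalanche to ${\cal O}(\epsilon^2)$. From it we obtained the exponent relations at two loops, and the two-loop shape at both ends. The slope at the end is very nearly $\alpha/\gamma$, which can be tested without adjustable parameters. The two-loop asymmetry at $x=\frac12$ requires a numerical integration of \eqref{iter}, and remains to be evaluated.

\paragraph{Appendix: the two-loop integrals.}
We set $\omega=1$ and drop scaleless integrals. With Schwinger times $p,q,r$ for $k_1,k_2,k_3$, let
\[
[f]=\frac1{\Gamma(1+\mu)^2}\int_{p,q,r>0}(pq+qr+rp)^{\mu-2}f .
\]
We need $V_1=[\rme^{-p}]$, $V_2=[\rme^{-p-q}]$ and $V_3=[\rme^{-p-q-r}]$. The first two are products of $\Gamma$-functions, and the third is given in \cite{DT}. Up to ${\cal O}(\mu)$,
\begin{align*}
&(V_1,V_2,V_3)=\frac{-1}{(1-\mu)(1-2\mu)}\Big(\frac1{2\mu^2}+\frac{\pi^2}6,\ \frac1{\mu^2},\ \frac3{2\mu^2}-3\lambda\Big),\\
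&V_1'=[q\,\rme^{-p}]=(1-2\mu)V_1,\qquad V_2'=[r\,\rme^{-p-q}]=-\frac j{2\mu(1+2\mu)} .
\end{align*}
At $m=1$, $I_A=-\frac13(1-2\mu)V_3$ and $I_\eta=[\min(p,q)\rme^{-p-q-r}]$. Integrating over $|p-q|$ gives
\[
I_A-I_\eta=\frac{\mu j\,\Gamma(2\mu)}{\Gamma(1+\mu)^2}\int_0^1\rmd v\,v^{\mu-1}\big[(1-v)^{\mu-1}-(1-\tfrac34v)^{\mu-1}\big],
\]
so that $I_\eta=\ell/\mu+\ell+\ell^2-2\ell\ln3+\Lambda-\lambda$.

\smallskip\noindent{\it (a) Hard terms of $X$.} With $c=R_1M_2b$, the operator $\delta X/\delta U$ consists of five groups,
\begin{align*}
&M_1R_1M_2R_3(M_2R_1M_1+M_1R_2M_2)-2(M_1R_1M_2R_3b+bR_3M_2R_1M_1+M_1R_1bR_2M_2)\\
&\quad+2bR_3b-2(cR_1M_1+M_1R_1c)-M_1R_1M_1/(E_2E_3).
\end{align*}
Here we may use $\kappa'=-\kappa^2/2$. With $\beta=1/E_1+1/E_2$, the hard expansions are
\[
M=1-\frac\kappa E+\frac{\kappa^2}{2E^2},\qquad b=\frac{\kappa\beta}{2E_3}\Big[1-\frac\kappa2\Big(\beta+\frac1{E_3}\Big)\Big],\qquad c=\frac b{E_1}\Big(1-\frac\kappa{E_2}-\frac\kappa{2E_1}\Big).
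\]
Replace each $R_i$ by $1/(E_i+\omega)$, and call the integrated result $F_0+\kappa F_1+\kappa^2F_2$. Partial fractions give $F_0=-j/\mu-V_1+V_3$ and $F_1=-3j/\mu-4V_1+4V_3$. The five groups contribute to $F_2$
\begin{align*}
&4j^2-4j/\mu+8V_1-16V_2+8V_3+(4+2\mu)V_2',\qquad-4j^2-22V_1+13V_2+8V_1'-4V_2',\\
&V_1,\qquad7V_1-4V_1',\qquad-2V_1 .
\end{align*}
A chain of propagators of total duration $t=-\partial_\omega$ carries the further factor $(1-\kappa t/2)^2$. A factor $\kappa$ located at $y-t'$ equals $\kappa(1+\kappa t'/2)$. We may put $t'=t/2$, because the set of chains is invariant under reversal. The $g_0^2$ column of table \ref{tab2} is therefore
\[
-F_0,\qquad-F_1-(1-2\mu)F_0,\qquad F_2-\tfrac32\mu F_1-\tfrac12\mu(1-2\mu)F_0 .
\]

\smallskip\noindent{\it (b) One hard and one soft loop.} For soft $k_1$, $k_2$ or $k_3$ one has $b\simeq a_1/E$, $a_2/E$ or $2a_3/E$. Integrating the chains of (a) over the hard momentum gives, respectively,
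\[
M^2\big(\tfrac1\mu-j\big)-6jaM-2ja^2,\qquad M^2\big(\tfrac1\mu+\tfrac12\big)+2j(1-2\mu)aM-2ja^2,\qquad-4\mu ja .
\]
Their sum is $-(8j+2)\phi$ plus a constant.

In $Y$ only a soft $k_1$ or $k_2$ contributes, with $Q\simeq a/E$ and $\delta Q\simeq-(2a+4a/E)/(E+1)$. In either case the first three terms of \eqref{Y} give $-2\mu ja$, $2^{1+\mu}ja$ and $-2^\mu(1+2\mu)ja$. The last term gives $-4ja$ for soft $k_1$, and $(4-2^{1+\mu})ja$ for soft $k_2$. Together these yield \eqref{mixed}.

\smallskip\noindent{\it (c) Hard terms of $Y$.} Consider a diagram with $n(t)$ lines at time $y-t$, and with factors $U$ at the times $y-t_e$. Its weight is $\prod_eU(y-t_e)\exp[-2\int_tn(t)U(y-t)]$, where $2U(y-t)=\kappa+\kappa^2t/2$. The variation multiplies this weight by $\sum_e\rme^{-t_e}/U(y-t_e)-2\int_tn(t)\rme^{-t}$. We list the orders $\kappa^0$, $\kappa^1$ and $\kappa^2$. Summed over the diagrams, they are the $h_0$-coefficients of $-W_0$, $-W_1$ and $W_2$.

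For $R_3Q$ take $p>q$, with a factor $2$, and let $t=p+r$. The three integrands are
\begin{align*}
&\rme^{-t},\qquad(1-t-q)\rme^{-t}+\rme^{-q-r}-\rme^{-r},\\
&\big[\tfrac14t^2-\tfrac12t+(t-1)q+\tfrac14q^2-\tfrac12qr\big]\rme^{-t}+\big(\tfrac12t+q\big)\big(\rme^{-r}-\rme^{-q-r}\big).
\end{align*}
One integrates first over a time which is absent from the exponent. This gives $H=2[\theta(p-q)\rme^{-t}]=(2-4^\mu/2)V_2$ and $H'=2[\theta(p-q)q\,\rme^{-t}]=\ell/\mu+\ell^2-3\ell+\pi^2/12$. The three integrals are
\[
H,\qquad(1-2\mu)H-H'-V_1+2V_2,\qquad-\frac3{4\mu^2}-\frac{2+\ell}{2\mu}+\frac{11}6+\frac{5\ell}3-\frac{\ell^2}2-\frac{\pi^2}{24}.
\]

For $2R_{11}Q$ the measure is $2(pq)^{\mu-2}/\Gamma(1+\mu)^2$. Let $\rme_1=\rme^{-(p+q)/2}$ and $\rme_2=\rme^{-p-q/2}$. After integration over the duration of $R_{11}$, the integrands are
\begin{align*}
&\rme_1-\rme_2,\qquad(p+q-1)\rme_2-(p+q)\rme_1,\\
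&\tfrac38(p+q)^2\rme_1-\big(\tfrac14p^2+\tfrac34pq+\tfrac38q^2-p-\tfrac34q-\tfrac12\big)\rme_2 .
\end{align*}
The integrals are $j^2$ times
\[
\tfrac124^\mu-2^\mu,\qquad2(1-\mu)4^\mu-(4-3\mu)2^\mu,\qquad\tfrac32(1-\mu)(1-2\mu)4^\mu-\tfrac14(14-29\mu+13\mu^2)2^\mu .
\]

The two middle terms of \eqref{Y} combine into a single integral over the time $0<t<r$ of the first merger. The three emissions are at $t+p$, $t+q$ and $r-t$. Let $t_+$ and $t_-$ be the largest and smallest of these, and $\Phi=\int_0^r\rmd t\,(\rme^{-t_+}+\rme^{-t_-})$. The integrands are
\[
0,\qquad-\Phi,\qquad(p+q+r)\Phi-\tfrac12\int_0^r\rmd t\,\big(t_-\rme^{-t_+}+t_+\rme^{-t_-}\big)-(\rme^{-p}+\rme^{-q})(1-\rme^{-r}).
\]
Sum over the six orderings $p_1>p_2>p_3$ of $p,q,r$, write $[\,\cdot\,]_>$ for the integral over one ordering, and let $\rme_{ij}=\rme^{-(p_i+p_j)/2}$. The order $\kappa$ is
\[
H-\big[2\rme^{-p_1}+2\rme^{-p_3}+4\rme_{12}-4\rme_{13}-4\rme_{23}\big]_>=H-V_1+(16^\mu-4^\mu)V_2+\frac\ell\mu+3\ell+3\Lambda .
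\]
The order $\kappa^2$ is $2V_2-2V_1+(\frac12-2\mu)H-H'+[\Psi]_>$, where
\begin{align*}
\Psi={}&(2p_1+2p_2+p_3-1)\rme^{-p_1}+(p_1+2p_2+2p_3-1)\rme^{-p_3}\\
&+(3p_1+5p_2+2p_3)\rme_{12}-(3p_1+2p_2+5p_3)\rme_{13}-(2p_1+3p_2+5p_3)\rme_{23}\\
&-2\rme^{-p_3-(p_1-p_2)/2}+2\rme^{-p_2-(p_1-p_3)/2}+2\rme^{-p_1-(p_2-p_3)/2}.
\end{align*}
Put $p_1=vp_2$ and $p_3=wp_2$, and integrate over $p_2$. The pole of this integral cancels between the eight terms. The only remaining divergence is at $v\to\infty$, where we subtract the leading term and integrate it exactly. The result is
\[
[\Psi]_>=\frac1{2\mu^2}+\frac{\ell-2}{2\mu}-1-2\ell+\frac54\ell^2+Z,
\]
with the convergent integral
\begin{align}
Z={}&\int_0^1\rmd w\int_1^\infty\rmd v\,\bigg[\frac{1+\ln\frac{4vw}{(1+w)^2}}{v(1+w)^2}-\frac{P(v,w)}{(v+w+vw)^2}\bigg],\label{Z}\\
P={}&v+4-5w+(3v+2+w)\ln v+(v+2+3w)\ln w+(3v+5+2w)\ln\tfrac{v+1}2\nn\\
&-(3v+2+5w)\ln\tfrac{v+w}2-(2v+3+5w)\ln\tfrac{1+w}2+(v-1+2w)\ln\tfrac{v-1+2w}2\nn\\
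&-(v+2-w)\ln\tfrac{v+2-w}2-(2v+1-w)\ln\tfrac{2v+1-w}2 .\nn
\end{align}
The integral over $v$ is a sum of dilogarithms. After subtracting the logarithm at $w=0$, a three-point Gauss rule in $w/(1+w)$ gives $Z\approx-0.42$. Of the coefficients \eqref{A}--\eqref{cm}, only $c_+$ depends on this number, with weight $\epsilon^2/108$.

\begin{thebibliography}{99}
\bibitem{WieseReview} K.J.~Wiese, Rep. Prog. Phys. {\bf 85} (2022) 086502.
\bibitem{ABBM} B.~Alessandro, C.~Beatrice, G.~Bertotti and A.~Montorsi, J. Appl. Phys. {\bf 68} (1990) 2901.
\bibitem{LW} P.~Le Doussal and K.J.~Wiese, EPL {\bf 97} (2012) 46004; Phys. Rev. E {\bf 88} (2013) 022106.
\bibitem{Papanikolaou} S.~Papanikolaou, F.~Bohn, R.L.~Sommer, G.~Durin, S.~Zapperi and J.P.~Sethna, Nat. Phys. {\bf 7} (2011) 316.
\bibitem{Laurson} L.~Laurson, X.~Illa, S.~Santucci, K.T.~Tallakstad, K.J.~M{\aa}l{\o}y and M.J.~Alava, Nat. Commun. {\bf 4} (2013) 2927.
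\bibitem{DLW} A.~Dobrinevski, P.~Le Doussal and K.J.~Wiese, EPL {\bf 108} (2014) 66002, arXiv:1407.7353.
\bibitem{Thesis} A.~Dobrinevski, PhD thesis, arXiv:1312.7156.
\bibitem{NF} O.~Narayan and D.S.~Fisher, Phys. Rev. B {\bf 48} (1993) 7030.
\bibitem{ZCDS} S.~Zapperi, P.~Cizeau, G.~Durin and H.E.~Stanley, Phys. Rev. B {\bf 58} (1998) 6353.
\bibitem{Durin} G.~Durin, F.~Bohn, M.A.~Corr\^ea, R.L.~Sommer, P.~Le Doussal and K.J.~Wiese, Phys. Rev. Lett. {\bf 117} (2016) 087201.
\bibitem{TL} T.~Thiery and P.~Le Doussal, EPL {\bf 114} (2016) 36003.
\bibitem{LT} P.~Le Doussal and T.~Thiery, arXiv:1904.12136.
\bibitem{GD} J.P.~Gleeson and R.~Durrett, Nat. Commun. {\bf 8} (2017) 1227.
\bibitem{BP} A.~Baldassarri and A.~Puglisi, arXiv:2606.07268.
\bibitem{LWC} P.~Le Doussal, K.J.~Wiese and P.~Chauve, Phys. Rev. B {\bf 66} (2002) 174201.
\bibitem{SW} M.N.~Semeikin and K.J.~Wiese, arXiv:2310.12801.
\bibitem{Middleton} A.A.~Middleton, Phys. Rev. Lett. {\bf 68} (1992) 670.
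\bibitem{WF} K.J.~Wiese and A.A.~Fedorenko, Phys. Rev. Lett. {\bf 123} (2019) 197601.
\bibitem{LWstatic} P.~Le Doussal and K.J.~Wiese, Phys. Rev. E {\bf 79} (2009) 051106.
\bibitem{Cardy} J.L.~Cardy, Phys. Rev. Lett. {\bf 65} (1990) 1443.
\bibitem{BS} M.~Beneke and V.A.~Smirnov, Nucl. Phys. B {\bf 522} (1998) 321.
\bibitem{DT} A.I.~Davydychev and J.B.~Tausk, Nucl. Phys. B {\bf 397} (1993) 123.
\end{thebibliography}

\end{document}
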